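# The second Yamabe invariant of real projective space and other locally conformally flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the second Yamabe invariant of real projective space in every dimension $n\ge 3$. It equals $(3/2)^{2/n}$ times the Yamabe constant of the sphere, and it is not attained. Thus the existence theorem of Ammann and Humbert does not extend to non-spherical locally conformally flat manifolds in any dimension. We also give examples with free fundamental group of any finite rank. Finally, we show that no closed locally conformally flat manifold of positive Yamabe constant has optimal Yamabe partitions with many pieces.

## 1. Introduction

Let $(M,g)$ be a closed connected manifold of dimension $n\geq 3$, and let $q=\frac{2n}{n-2}$. Let
$$L[g]=-\Delta+\frac{n-2}{4(n-1)}R \tag{1.1}$$
be the conformal Laplacian, and put
$$E(u)=\int_M\Big(|\nabla u|^2+\frac{n-2}{4(n-1)}Ru^2\Big)dv,\qquad \mathcal Y(u)=\frac{E(u)}{\|u\|_q^2}. \tag{1.2}$$
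The Yamabe constant is $\mu_1=\inf\mathcal Y$, and we always assume $\mu_1>0$. Its value for the unit sphere $(S^n,g_1)$ is $Y_n=\frac{n(n-2)}4\omega_n^{2/n}$, where $\omega_n=|S^n|$.

Ammann and Humbert [AH] introduced the second Yamabe invariant
$$\mu_2(M,[g])=\inf_{\tilde g\in[g]}\lambda_2(L[\tilde g])\,\mathrm{Vol}(\tilde g)^{2/n} \tag{1.3}$$
and proved that
$$\mu_2^{n/2}\le \mu_1^{n/2}+Y_n^{n/2}. \tag{1.4}$$
They showed that, when (1.4) is strict, $\mu_2$ is attained by a generalized metric $|w|^{4/(n-2)}g$, where $w$ is a sign-changing solution of the Yamabe equation. They also showed that (1.4) is strict if $n\ge 11$ and $M$ is not locally conformally flat. For extensions to other eigenvalues and operators, see [HPP].

This is the counterpart of Aubin's theorem [Au] on the Yamabe problem, and it likewise leaves out the low dimensions and the locally conformally flat manifolds. In low dimensions, Premoselli and Vétois [PV] proved that $\mu_2$ is not attained for metrics near the round one on $S^n$, $3\le n\le 10$. We treat the locally conformally flat case. Here the positive mass gives $\mu_1<Y_n$ unless $M$ is the round sphere, and the question is whether it also makes (1.4) strict. To our knowledge, the round sphere was the only known case of equality among these manifolds, and among all manifolds when $n\ge11$.

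A second eigenfunction splits into two functions with disjoint supports. We therefore ask how much room a function needs in order to have $\mathcal Y(u)\le Y_n$. Using the stability theorem of Bianchi and Egnell [BE], we obtain:

**Theorem 1.1.** *Let $(M,g)$ be locally conformally flat. There is $v_0>0$ such that $\mathcal Y(u)>Y_n$ for every nonzero $u\in H^1(M)$ with $|\{u\ne0\}|\le v_0$.*

This may be compared with the sharp Sobolev inequality of Li and Ricciardi [LR], which holds for all $u$ but has an $L^1$ remainder.

Theorem 1.1 applies to optimal $\ell$-partitions. These are families of $\ell$ disjoint open sets $U_i$ such that $\mathcal Y$ has a minimizer $u_i$ in each $H^1_0(U_i)$ and $\sum\mathcal Y(u_i)^{n/2}$ is as small as possible among all partitions. Clapp, Pistoia and Tavares [CPT] proved that they exist for every $\ell$ if $n\ge 11$ and $M$ is not locally conformally flat. Since $\mathcal Y(u_i)\le Y_n$ by [Au], on a locally conformally flat manifold they never exist for $\ell\ge |M|/v_0$.

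On manifolds with long necks the same method rules out even two such functions.

**Theorem 1.2.** *For all $n\ge3$ and $b\ge1$, the connected sum of $b$ copies of $S^1\times S^{n-1}$ has locally conformally flat metrics of positive scalar curvature for which equality holds in (1.4) and $\mu_2$ is not attained. For $b=1$, the product metric has this property if the circle is long enough.*

Projective space has no long neck, and needs a different argument. We use the solution of its isoperimetric problem, due to Ritoré and Ros [RR] for $n=3$ and to Viana [Vi] in general, to prove:

**Lemma 1.3.** *Let $I$ and $J$ be the isoperimetric profiles of the round $RP^n$ and $S^n$, and let $V=\omega_n/2$. Then*
$$\int_v^{V/2}I^{-2}\le\int_v^{V}J^{-2}\qquad\text{for }0<v\le V/2. \tag{1.5}$$

This lemma lets us move functions from $RP^n$ to $S^n$ without increasing the Dirichlet integral, while controlling the volume that is added. The construction combines symmetrization, as used for Yamabe constants in [Pe], with harmonic transplantation in the spirit of [He]. It gives the main theorem.

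**Theorem 1.4.** *For every $n\geq3$,*
$$\mu_2(RP^n)=\Big(\frac32\Big)^{2/n}Y_n, \tag{1.6}$$
*and this value is not attained by any generalized metric. Moreover, every sign-changing solution of*
$$L[g_1]w=\tfrac{n(n-2)}4|w|^{q-2}w\quad\text{on }S^n$$
*with $w(-x)=w(x)$ satisfies $\int_{S^n}|w|^q>3\omega_n$.*

Without the symmetry assumption, Weth [We] proved the lower bound $(2+\varepsilon_n)\omega_n$ for some $\varepsilon_n>0$.

Some locally conformally flat manifolds do have minimizers. On $S^1\times S^{n-1}$ with a short circle, $\lambda_2$ stays bounded while the volume is small, so (1.4) is strict. We do not classify all cases of equality.

In Section 2 we reduce the problem to pairs of functions with disjoint supports. Section 3 contains the proofs of Theorems 1.1 and 1.2. In Section 4, which does not depend on Section 3, we prove Lemma 1.3 and Theorem 1.4.

## 2. Second eigenfunctions and disjoint supports

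A generalized metric is $fg$, where $f\in L^{n/2}(M)$ is nonnegative and not identically zero. The form $\int f\varphi^2$ is compact and of infinite rank on the Hilbert space $(H^1(M),E)$. Hence the problem $L[g]w=\lambda fw$ has eigenvalues $0<\lambda_1(f)\le\lambda_2(f)\le\cdots$. For smooth positive $f$ these are the eigenvalues of $L[fg]$. We say that $\mu_2$ is attained if $\lambda_2(f)\|f\|_{n/2}=\mu_2$ for some generalized metric.

**Lemma 2.1.** *Suppose that*
$$\mathcal Y(u_1)^{n/2}+\mathcal Y(u_2)^{n/2}>\mu_1^{n/2}+Y_n^{n/2} \tag{2.1}$$
*for all nonzero $u_1,u_2\geq0$ in $H^1(M)$ with $u_1u_2=0$ almost everywhere. Then equality holds in (1.4), and $\mu_2$ is not attained.*

*Proof.* Fix $f$. We may choose a first eigenfunction $w_1\ge0$, and then $w_1>0$ because the Green function of $L[g]$ is positive. Choose a second eigenfunction $w$ with $\int fw_1w=0$. Since $\int fw^2>0$, both $w_+$ and $w_-$ are nonzero. Testing the equation with $w_\pm$ gives
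$$E(w_\pm)=\lambda_2(f)\int fw_\pm^2\le\lambda_2(f)\,\|f\|_{L^{n/2}(\{\pm w>0\})}\|w_\pm\|_q^2 .$$
Therefore
$$\big(\lambda_2(f)\|f\|_{n/2}\big)^{n/2}\ge\mathcal Y(w_+)^{n/2}+\mathcal Y(w_-)^{n/2}>\mu_1^{n/2}+Y_n^{n/2}. \tag{2.2}$$
Together with (1.4), this proves both assertions. ∎

## 3. Cutting

By a bubble we mean a function $B(x)=a(1-\xi\cdot x)^{-(n-2)/2}$ on $S^n$, with $a\in\mathbb R$ and $|\xi|<1$. The nonzero bubbles are exactly the functions with $\mathcal Y=Y_n$. By [BE] and the Sobolev inequality, for each $\varphi\in H^1(S^n)$ there is a bubble $B$ with
$$\|\varphi-B\|_q^2\le C(n)\big(E(\varphi)-Y_n\|\varphi\|_q^2\big). \tag{3.1}$$

We also need a property of positive bubbles. If $U$ is the ball of radius $\delta$ about $x_0$, then
$$\|B\|_{L^q(U)}\le\tfrac12\|B\|_q\quad\Longrightarrow\quad B(x_0)\le C(n,\delta)\min B. \tag{3.2}$$
Indeed, $B(x_0)/\min B\to\infty$ forces $\xi\to x_0$, and then $B^q$ concentrates at $x_0$.

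Let $D\subset M$ be open, and let $\Phi:D\to S^n$ be a conformal embedding, with $\Phi^*g_1=|\Phi'|^2g$. For a function $u$ on $M$, put $\hat u=(|\Phi'|^{-(n-2)/2}u)\circ\Phi^{-1}$ on $\Phi(D)$, and $\hat u=0$ elsewhere. This operation preserves $L^q$ norms on subsets of $D$. It preserves $E$ if $u$ is compactly supported in $D$.

Given a function $t$ on $M$ with $|\nabla t|\le1$, we write $A_j=\{j\le t<j+1\}$. To *cut at $A_j$* means to take $\chi=\cos\tau$ and $\eta=\sin\tau$, where $\tau=\frac\pi2\min\{(t-j)_+,1\}$. For $u\ge0$ we then have
$$E(\chi u)+E(\eta u)\le E(u)+\frac{\pi^2}4\int_{A_j}u^2,\qquad \|\chi u\|_q^q+\|\eta u\|_q^q\ge\|u\|_q^q-\int_{A_j}u^q. \tag{3.3}$$

**Lemma 3.1.** *There are $\sigma_0,C>0$, depending only on $n$ and a positive lower bound for $\mu_1$, with the following property. Suppose that $\{t\le j+1\}\subset D$, and that $u\geq0$ satisfies*
$$\|u\|_q=1,\qquad E(u)\le Y_n,\qquad \|u\|_{L^q(\{t\ge j\})}\le\sigma_0.$$
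*Then there is a bubble $B$ with*
$$\|\hat u-B\|_{L^q(S^n)}^2\le C\int_{A_j}(u^2+u^q). \tag{3.4}$$

*Proof.* Cut at $A_j$. Since $\|\chi u\|_q^2\ge\|\chi u\|_q^q$, the inequalities (3.3) give
$$E(\chi u)-Y_n\|\chi u\|_q^2+E(\eta u)\le C\int_{A_j}(u^2+u^q)+Y_n\|\eta u\|_q^q .$$
The last term is at most $Y_n\sigma_0^{q-2}\mu_1^{-1}E(\eta u)$, which is at most $\frac12E(\eta u)$ for small $\sigma_0$. Apply (3.1) to $\widehat{\chi u}$. To finish, note that $1-\chi\le\eta$, so $\|\hat u-\widehat{\chi u}\|_q^2\le\mu_1^{-1}E(\eta u)$. ∎

*Proof of Theorem 1.1.* If the theorem fails, there are $u_i\ge0$ with $\|u_i\|_q=1$, $E(u_i)\le Y_n$ and $|\{u_i>0\}|\to0$. In particular $\|u_i\|_2\to0$. By the concentration-compactness lemma [Li], along a subsequence
$$u_i^q\,dv\rightharpoonup\sum\nu_k\delta_{p_k},\qquad \sum\nu_k=1,\qquad Y_n\sum\nu_k^{2/q}\le Y_n.$$
So there is just one atom $p$.

After scaling $g$, we may assume that the ball $D$ of radius $3$ about $p$ embeds conformally into a hemisphere. Let $t$ be the distance to $p$, and let $\varepsilon_i=\|u_i\|_{L^q(A_1)}$. Then $\varepsilon_i\to0$, and
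$$\int_{A_1}u_i^2\le|\{u_i>0\}|^{2/n}\varepsilon_i^2.$$
Lemma 3.1 therefore gives bubbles with $\|\hat u_i-B_i\|_q\le\kappa_i\varepsilon_i$, where $\kappa_i\to0$. For large $i$ they are positive.

Since $\hat u_i$ vanishes on a hemisphere, $\min B_i\le C\kappa_i\varepsilon_i$. Since $B_i^q$ concentrates at $\Phi(p)$, (3.2) gives $B_i\le C\min B_i$ on $\Phi(A_1)$. Hence $\varepsilon_i\le C\kappa_i\varepsilon_i$, so $\varepsilon_i=0$ for large $i$. But then $\min B_i=0$, a contradiction. ∎

We next construct the metrics of Theorem 1.2. Let $G$ be a finite connected simple graph with edges of length one and all degrees at least two.

For each vertex $e$, remove $\deg e$ points $p_i$ from $S^n$. On the complement fix a conformal metric of positive scalar curvature whose ends are exact unit cylinders over disjoint punctured round discs. Such a metric exists. Indeed, $|x-p_i|^{-(n-2)/2}$ is the square root of a Green function, so $L[g_1]$ of it is positive. The metric
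$$\Big(\sum_i|x-p_i|^{-\frac{n-2}2}\Big)^{\frac4{n-2}}g_1$$
therefore has positive scalar curvature. Its ends converge smoothly to the unit cylinder, so a cutoff far out makes them exact.

Let $K_e$ be the sphere minus the open discs. For each edge, join the two corresponding pieces by a neck $[0,T]\times S^{n-1}$. This gives a locally conformally flat manifold $M_T$. It has bounded geometry and scalar curvature bounded below by a positive constant, uniformly in $T$.

Let $\pi:M_T\to TG$ be the $1$-Lipschitz map onto the rescaled graph which collapses each $K_e$ to a vertex and each cross-section of a neck to a point. Let $\gamma$ be the girth of $G$, and let $d$ be its diameter as a metric space, with interior points of edges included. Constants below do not depend on $T$.

**Lemma 3.2.** *Let $z\in TG$, let $t=\mathrm{dist}(\pi(\cdot),z)$, and let $D=\{t<\gamma T/2\}$. There is a conformal embedding $\Phi:D\to S^n$ with*
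$$C^{-1}e^{-t}\le|\Phi'|\le Ce^{-t}. \tag{3.5}$$

*Proof.* The ball $\pi(D)$ is a tree, and we define $\Phi$ outward from $z$. If $z$ is a vertex, start with the inclusion $K_z\subset S^n$. Otherwise map the neck over $z$ by $(s,\vartheta)\mapsto e^{-s}\vartheta\in\mathbb R^n\cup\{\infty\}$, with $s=0$ over $z$.

At each boundary sphere reached so far there is an unused round disc. It is the image of the unit ball under a Möbius map $\psi$, with $|\psi'|$ comparable to the value of $e^{-t}$ on that sphere. We map the next neck by $\psi(e^{-s}\vartheta)$, which leaves the disc $\psi(e^{-T}\,\cdot)$.

We map the next vertex piece into this disc by way of a Möbius map which, up to an orthogonal transformation, comes from a fixed finite list. This leaves disjoint round discs at its other boundary spheres. Each step changes the constants by a bounded factor, and the number of steps is bounded in terms of $G$. ∎

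**Theorem 3.3.** *Suppose that $d<\gamma$ and that $T$ is large. Then any two nonzero functions $u_1,u_2\ge0$ on $M_T$ with $\mathcal Y(u_i)\le Y_n$ are both positive on some set of positive measure.*

*Proof.* Let $u\geq0$ satisfy $\|u\|_q=1$ and $E(u)\le Y_n$. Then $\|u\|_{H^1}\le C$.

We first follow Kobayashi [Ko]. Each neck has a unit segment on which $\int(u^2+u^q)\le C/T$. Cutting at these segments gives functions $\chi_e$ with $\sum\chi_e^2=1$, each supported in a set that embeds conformally in $S^n$. Thus
$$E(u)\ge Y_n\sum_e\|\chi_eu\|_q^2-C/T\ge Y_n\sum_e\|\chi_eu\|_q^q-C/T\ge Y_n-C/T.$$
It follows that $\mu_1(M_T)\ge Y_n-C/T$.

Next we show that $u$ is concentrated. Divide $M_T$ into cells, namely the vertex pieces and neck segments of length between $1/2$ and $1$. Summing the Sobolev inequalities on the cells gives
$$1\le C\max_K\|u\|_{L^q(K)}^{q-2}.$$
So $\|u\|_{L^q(K)}\ge c_0>0$ on some cell $K$. Choose $z\in\pi(K)$, and let $t,D,\Phi$ be as in Lemma 3.2.

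For any integer $j_0$, one of $A_1,\dots,A_{j_0}$ has $\int(u^2+u^q)\le C/j_0$. Cut there, and put $x=\|\chi u\|_q$ and $y=\|\eta u\|_q$. By (3.3) and the bound on $\mu_1(M_T)$,
$$(x^2-x^q)+(y^2-y^q)\le C/j_0+C/T.$$
Also $x\ge c_0$ and $y^q\le1-c_0^q$. Hence, given $\sigma>0$, we can fix $j_0$ so that for all large $T$
$$\|u\|_{L^q(\{t\ge j_0+1\})}\le\sigma. \tag{3.6}$$

Now consider the $N$ consecutive layers $A_j$ ending with $j=\lfloor\gamma T/2\rfloor-2$. Let $\varepsilon\le\sigma$ be the least of the norms $\|u\|_{L^q(A_j)}$. The layers have bounded volume. So, if $\sigma\le\sigma_0$, Lemma 3.1 at the minimizing layer gives a bubble with
$$\|\hat u-B\|_q\le C_0\varepsilon, \tag{3.7}$$
where $C_0$ does not depend on $\sigma$ or $N$. Fix $\sigma\le\sigma_0$ with $(C_0+1)\sigma\le\frac14$, and fix $N\ge(2C_0)^q$.

By (3.6) and (3.7), $B$ is positive, $\|B\|_q\ge\frac34$, and the $L^q$ norm of $B$ outside $\Phi(\{t\le j_0+1\})$ is at most $\frac14$. By (3.5), the distance from this set to $\Phi(D\cap\{t\ge j_0+2\})$ is bounded below. So (3.2) gives $B\le C\min B$ on the images of our $N$ layers.

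By (3.7) and the choice of $N$, the norm of $\hat u-B$ on one of these images $\Phi(A_j)$ is at most $\varepsilon/2$. The norm of $\hat u$ there is at least $\varepsilon$. Therefore
$$(\varepsilon/2)^q\le\int_{\Phi(A_j)}B^q\le C(\min B)^qe^{-n\gamma T/2}.$$
Let $Z=\{u=0\}\cap D$. By (3.7), $(\min B)^q|\Phi(Z)|\le(C_0\varepsilon)^q$. Hence $|\Phi(Z)|\le Ce^{-n\gamma T/2}$, and (3.5) gives
$$\big|\{u=0\}\cap\{t\le dT/2+1\}\big|\le Ce^{-n(\gamma-d)T/2}. \tag{3.8}$$

Apply this to $u_1$ and $u_2$, with centers $z_1$ and $z_2$. Consider the unit ball about the midpoint of a shortest path from $z_1$ to $z_2$. Its preimage in $M_T$ has volume bounded below, and lies in $\{t\le dT/2+1\}$ for both centers. By (3.8), both functions are positive on most of it when $T$ is large. ∎

*Proof of Theorem 1.2.* Let $G$ consist of two vertices joined by $b+1$ paths of length two. Then $\gamma=4$ and $d=2$. With orientable gluings, $M_T$ is the required connected sum. For $b=1$, cylindrical vertex pieces and untwisted gluings give the product metric.

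By Theorem 3.3, of two nonnegative functions with disjoint supports one has $\mathcal Y>Y_n$. The other has $\mathcal Y\ge\mu_1$. So Lemma 2.1 applies. ∎

## 4. Isoperimetric estimates and the proof of the main theorem

In this section $M=RP^n$ has curvature one, $V=\omega_n/2$ is its volume, and $m=n-1$.

For integers $k,l\ge0$ with $k+l=m$, consider the tube of radius $r\in(0,\pi/2)$ about $RP^l$. With $\omega_0=2$, its boundary has area and mean curvature
$$A=\tfrac12\omega_k\omega_l\sin^kr\cos^lr,\qquad H=k\cot r-l\tan r. \tag{4.1}$$
Let $I_k(v)$ be $A$ as a function of the enclosed volume $v\in(0,V)$. Since $dv/dr=A$,
$$I_k'=H,\qquad I_k''=-\frac PA,\qquad\text{where}\quad P=\frac k{\sin^2r}+\frac l{\cos^2r}. \tag{4.2}$$
For $k=m$ the tube is a ball, so $I_m=J$ on $(0,V)$.

The theorem of Viana [Vi] states that the isoperimetric regions of $RP^n$ are such tubes. In other words,
$$I=\min_{0\le k\le m}I_k. \tag{4.3}$$

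We compare each tube with the geodesic sphere of the same mean curvature.

**Lemma 4.1.** *For all $k$ and $r$,*
$$AP\ge m\,\omega_m\Big(1+\frac{H^2}{m^2}\Big)^{1-\frac m2}, \tag{4.4}$$
*with equality if $k=0$ or $k=m$.*

*Proof.* The equality cases follow directly from (4.1) and (4.2). Let $k,l\ge1$, and put $\alpha=k/m$ and $\beta=l/m$. Since $(\alpha+\beta)^2=1$,
$$h:=1+\frac{H^2}{m^2}=\frac{\alpha^2}{\sin^2r}+\frac{\beta^2}{\cos^2r}.$$
Put $x=\alpha/(h\sin^2r)$ and $y=\beta/(h\cos^2r)$, so that $kx+ly=m$. Then
$$\frac{AP\,h^{m/2-1}}{m\,\omega_m}=\frac12\cdot\frac{\theta_k\theta_l}{\theta_m}\cdot\frac{x+y}{\sqrt{x^ky^l}},\qquad\theta_k=\omega_k\Big(\frac k{2\pi e}\Big)^{k/2}. \tag{4.5}$$

The numbers $\theta_k$ decrease to $\sqrt2$, as observed by Stone [St]. To see this, write $\omega_k=2\pi^{(k+1)/2}/\Gamma(\frac{k+1}2)$. Then
$$2\frac{d}{dk}\log\theta_k=\log\frac k2-\frac{\Gamma'}{\Gamma}\Big(\frac{k+1}2\Big)<0,$$
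by the standard inequality $(\Gamma'/\Gamma)(s+\frac12)>\log s$. Stirling's formula gives the limit. Thus $\theta_k\theta_l/\theta_m\ge\sqrt2$.

For the last factor of (4.5), we may assume by symmetry that $x\le1\le y$. Then $y^l\le e^{l(y-1)}=e^{k(1-x)}$. Since $xe^{1-x}\le1$, we get $x^ky^l\le(xe^{1-x})^k\le xe^{1-x}$. Therefore
$$\frac{(x+y)^2}{x^ky^l}\ge\frac{(1+x)^2e^x}{ex}\ge\frac{(1+x)^3}{ex}\ge\frac{27}{4e}>2.$$
So (4.5) is greater than $1$. ∎

*Proof of Lemma 1.3.* By (4.2) and (4.3), $I$ is concave. It is symmetric about $V/2$, so $I'\ge0$ on $(0,V/2)$.

The functions $I_k$ are analytic on $(0,V)$, and $I_k(v)$ is comparable to $v^{k/(k+1)}$ as $v\to0$. Hence $I=I_m=J$ near $0$, and outside a discrete set $I$ agrees locally with a single $I_k$. Put
$$\phi(H)=\frac1{m\,\omega_m}\Big(1+\frac{H^2}{m^2}\Big)^{\frac m2-1}.$$
Outside that discrete set, (4.2) and (4.4) give
$$I^{-2}=\frac{-I''}{AP}\le-I''\phi(I').$$
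For $J$ the same relation holds with equality, and $J'(V)=0$.

Since $I'$ is decreasing, its jumps only omit intervals from the range of integration. So for small $v$
$$\int_v^{V/2}I^{-2}\le\int_0^{I'(v)}\phi=\int_0^{J'(v)}\phi=\int_v^VJ^{-2}.$$
Finally, $I\le J$ shows that the right side of (1.5) minus the left side is nondecreasing in $v$. Thus (1.5) holds on all of $(0,V/2]$. ∎

**Corollary 4.2.** *There is an increasing $C^1$ bijection $W:(0,V)\to(0,2V)$ such that*
$$W'=\frac{J(W)^2}{I^2}\ge1,\qquad W(v)+W(V-v)=2V. \tag{4.6}$$

*Proof.* Define $W$ by
$$\int_{W(v)}^VJ^{-2}=\int_v^{V/2}I^{-2}.$$
Both integrands fail to be integrable at either end of their intervals of definition, so $W$ is an increasing bijection. Differentiation gives the formula for $W'$. The symmetries of $I$ and $J$ give the last identity.

For $v\le V/2$, Lemma 1.3 shows that $v\le W(v)\le V$. Since $J$ increases on $(0,V)$, we have $J(W(v))\ge J(v)\ge I(v)$. So $W'\ge1$ on $(0,V/2]$, and by symmetry everywhere. ∎

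Put $c=\frac{n(n-2)}4$, so that $L=-\Delta+c$ on both $RP^n$ and $S^n$. Then
$$Y_n^{n/2}=2Vc^{n/2},\qquad\mu_1(RP^n)^{n/2}=Vc^{n/2}. \tag{4.7}$$
For the second identity, the constant function gives the upper bound. Lifting to $S^n$ and using the sharp Sobolev inequality gives the lower bound.

**Theorem 4.3.** *Let $u\geq0$ belong to $H^1(RP^n)$, and suppose that $v=|\{u>0\}|$ lies in $(0,V)$. Then*
$$\big(\mathcal Y(u)/c\big)^{n/2}>2V-\big(W(v)-v\big). \tag{4.8}$$

*Proof.* Let $u^*$ be the decreasing rearrangement of $u$ on $(0,V)$. By the Pólya–Szegő inequality (cf. [Ga]), $u^*$ is locally absolutely continuous and
$$\int_0^VI^2\,|(u^*)'|^2\le\int_{RP^n}|\nabla u|^2 .$$

Define a radial function $\tilde u$ on $S^n$ by giving it the value $u^*(s)$ on the boundary of the cap of volume $W(s)$. It vanishes outside the cap of volume $W(v)<2V$. By (4.6),
$$\int_{S^n}|\nabla\tilde u|^2=\int_0^V\frac{J(W)^2}{W'}|(u^*)'|^2\le\int_{RP^n}|\nabla u|^2. \tag{4.9}$$
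Since the pole has zero capacity, $\tilde u\in H^1(S^n)$. It is not a bubble, so $\mathcal Y(\tilde u)>Y_n$.

Let $F(s)=c\big(\frac12s^2-\frac1q|s|^q\big)$, and note that $F\le c/n$. On either manifold put
$$\mathcal A(\varphi)=\int\Big(\frac12|\nabla\varphi|^2+F(\varphi)\Big).$$
A direct calculation gives
$$\max_{\tau>0}\mathcal A(\tau\varphi)=\frac cn\Big(\frac{\mathcal Y(\varphi)}c\Big)^{n/2}. \tag{4.10}$$
Because $W'\ge1$, for every $\tau>0$ we have
$$\int_{S^n}F(\tau\tilde u)-\int_{RP^n}F(\tau u)=\int_0^vF(\tau u^*)(W'-1)\le\frac cn\big(W(v)-v\big).$$
Together with (4.9), this gives $\mathcal A(\tau\tilde u)\le\mathcal A(\tau u)+\frac cn(W(v)-v)$. Maximizing in $\tau$ and using (4.7) and (4.10), we obtain
$$2V<\big(\mathcal Y(\tilde u)/c\big)^{n/2}\le\big(\mathcal Y(u)/c\big)^{n/2}+W(v)-v.\qquad∎$$

*Proof of Theorem 1.4.* Let $u_1,u_2\ge0$ be nonzero with $u_1u_2=0$, and put $v_i=|\{u_i>0\}|$. Then $v_2\le V-v_1$. By (4.6), $W(v)-v$ is nondecreasing, and so
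$$\big(W(v_1)-v_1\big)+\big(W(v_2)-v_2\big)\le W(v_1)+W(V-v_1)-V=V.$$
Adding (4.8) for $u_1$ and $u_2$, we find
$$\mathcal Y(u_1)^{n/2}+\mathcal Y(u_2)^{n/2}>3Vc^{n/2}=\mu_1^{n/2}+Y_n^{n/2}=\tfrac32Y_n^{n/2}. \tag{4.11}$$
Lemma 2.1 now gives (1.6), and shows that $\mu_2$ is not attained.

Finally, an even sign-changing solution $w$ descends to $RP^n$. There $E(w_\pm)=c\|w_\pm\|_q^q$, and so $(\mathcal Y(w_\pm)/c)^{n/2}=\|w_\pm\|_q^q$. By (4.11), $\int_{RP^n}|w|^q>3V$, that is, $\int_{S^n}|w|^q>3\omega_n$. ∎
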